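\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Phase separating solutions by barriers]{Phase separating solutions for two component systems: a proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two nonlinear Schr\"odinger equations with a large repulsive coupling $\beta$. Kowalczyk, Pistoia and Vaira proved that, in a planar domain, a non-degenerate solution of the limiting scalar equation with a regular nodal curve is approximated by solutions of the system at the rate $\beta^{-1/4}$. We give a short proof of their theorem by means of explicit barriers and Schauder's fixed point theorem, without linearizing the system. The proof works in every dimension and uses only one of their two non-degeneracy conditions.
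\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Standing waves in a mixture of two Bose--Einstein condensates are described by the system
\begin{equation}\label{gp}
-\Delta u_1+\lambda u_1=\mu u_1^3-\beta u_1u_2^2,\qquad
-\Delta u_2+\lambda u_2=\mu u_2^3-\beta u_2u_1^2,
\end{equation}
where $\beta>0$ measures the repulsion between the species. As $\beta\to\infty$, bounded families of positive solutions converge along subsequences to pairs with disjoint positivity sets \cite{nttv}. The difference of the two limits solves $-\Delta w+\lambda w=\mu w^3$ \cite{dwz}. The converse problem asks whether a given sign-changing solution $w$ arises in this way.

Radial and least energy profiles were treated in \cite{ww,tv} and \cite{dancer}. Casteras and Sourdis \cite{cs} solved the problem for non-degenerate radial profiles by a perturbation argument. Kowalczyk, Pistoia and Vaira \cite{kpv} then solved it in general planar domains, and conjectured that the same holds in higher dimensions. Their proof, the only one we know, matches inner and outer expansions through Dirichlet-to-Neumann maps. It then inverts the linearized inner operator mode by mode, and adds modulation functions to deal with small divisors. Sourdis \cite{sourdis} later proved an a priori estimate for the linearized system in any dimension, assuming that a suitable approximate solution is given. For Lotka--Volterra interactions the coupling cancels in the equation for a difference of the components, and the converse problem is more accessible; see \cite{dd} and the recent paper \cite{lt}.

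Our purpose is to show that the theorem of \cite{kpv} follows from the maximum principle and a single fixed point argument.

\subsection{Statement of the result}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain. We consider
\begin{equation}\label{s}
\left\{\begin{aligned}
&-\Delta u_1=f(u_1,x)-\beta u_1u_2^2&&\text{in }\Omega,\\
&-\Delta u_2=f(u_2,x)-\beta u_2u_1^2&&\text{in }\Omega,\\
&u_1=u_2=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $f$ is odd in its first variable. H\"older regularity of $f$ is understood on $[-R,R]\times\overline\Omega$, for every $R>0$. The limiting problem is
\begin{equation}\label{p}
-\Delta w=f(w,x)\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega.
\end{equation}
We write $s_+=\max\{s,0\}$.

\begin{definition}\label{def:sep}
A solution $w\in C^2(\overline\Omega)$ of \eqref{p} is phase separating if $\Gamma=\{x\in\Omega: w(x)=0\}$ is a nonempty compact subset of $\Omega$ and $\nabla w\ne0$ on $\Gamma$. In this case we put $w_1=w_+$, $w_2=(-w)_+$ and $\Omega_i=\{w_i>0\}$.
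\end{definition}

\begin{definition}\label{def:nd}
The solution $w$ is non-degenerate if the operator $L=-\Delta-f_u(w,x)$, with zero Dirichlet data on $\partial\Omega$, has trivial kernel.
\end{definition}

\begin{theorem}\label{thm:main}
Let $f\in C^{2,\gamma}$ with $0<\gamma<1$, and let $w$ be a non-degenerate phase separating solution of \eqref{p}. For every sufficiently large $\beta$, system \eqref{s} has a classical solution $(u_1,u_2)$, positive in $\Omega$, such that for $i=1,2$
\begin{equation}\label{est1}
\|u_i-w_i\|_{C^\alpha(\overline\Omega)}=O(\beta^{-(1-\alpha)/4}),\qquad 0\le\alpha<1,
\end{equation}
and, for every compact set $K\subset\Omega\setminus\Gamma$,
\begin{equation}\label{est2}
\|u_i-w_i\|_{C^{2,\alpha}(K)}=O(\beta^{-1/4}),\qquad 0<\alpha<1.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{kpv}. There $n=2$, $f\in C^{3,\gamma}$, $w\in H^s(\Omega)\subset C^2(\overline\Omega)$ with $s>11/2$, the set $\Gamma$ is a simple closed curve, and \eqref{est2} is stated for $\alpha<1/2$. Since $f_u$ is even in $u$, Definition \ref{def:nd} is condition (b) of \cite[Definition 1.2]{kpv}. We do not need their condition (a), which is non-degeneracy in each $\Omega_i$ separately; the linear estimate of \cite{sourdis} does not need it either. The case $n\ge3$ confirms the conjecture in \cite[Remark 1.3]{kpv}.
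\end{remark}

Let us describe the method. System \eqref{s} is competitive, so one can compare solutions with barriers. Fixed barriers around $(w_1,w_2)$ cannot be expected to exist, because $w$ may be unstable. We therefore attach barriers to an unknown scalar function $z$ close to $w$, and require that
\[
-\Delta z=f(u_1,x)-f(u_2,x).
\]
The two halves of the problem then separate. Given $z$, the terms $f(u_i,x)$ act as mere sources, and the maximum principle keeps $(u_1,u_2)$ within $O(\beta^{-1/4})$ of $(z_+,(-z)_+)$. Given such a pair, the invertibility of $L$ keeps $z$ within $O(\beta^{-1/4})$ of $w$. Schauder's theorem produces $u_1$, $u_2$ and $z$ together.

Several ingredients come from earlier work. The one dimensional profile is that of Berestycki, Lin, Wei and Zhao \cite{blwz}, and it is scaled by the local slope of the outer solution in \cite{as,cs,kpv}. The use of a scalar equation for the difference of the components goes back to Dancer and Du \cite{dd}. Barriers obtained by composing a profile with a perturbed limiting solution are familiar from the Allen--Cahn equation \cite{chen}, and truncation between barriers is a classical device; see for instance \cite{pao}. What we add is the explicit barriers \eqref{barriers} and their coupling to the unknown $z$. We rely only on standard linear elliptic theory and Schauder's theorem, as found in \cite{gt}, and on the interpolation inequality \eqref{bbh} below.

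Section \ref{sec:inner} introduces the profile and the width of the transition layer. The barriers are built in Section \ref{sec:approx}, and the theorem is proved in Section \ref{sec:proof}. Section \ref{sec:ode} contains, for completeness, a construction of the profile.

Throughout, $\eps=\beta^{-1/4}$ and $\{i,j\}=\{1,2\}$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, $f$ and $w$ unless we say otherwise. In particular they do not depend on the large parameters $M$ and $T$ of Section \ref{sec:approx}. We always assume that $\eps$ is small, and the threshold may depend on $M$ and $T$.

\section{The inner profile and the width of the layer}\label{sec:inner}

\subsection{The ODE system}

The following is a weak form of a result of \cite{blwz}. We prove it in Section \ref{sec:ode}.

\begin{lemma}\label{lem:V}
There is a smooth function $V\colon\R\to(0,\infty)$ such that
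\begin{equation}\label{ode}
V''(t)=V(t)V(-t)^2,\qquad 0<V'<1,
\end{equation}
\begin{equation}\label{decayV}
V(-|t|)+|V'(t)-\one_{\{t>0\}}|+V''(t)\le Ce^{-c|t|},
\end{equation}
\begin{equation}\label{growV}
V(t+1)\ge(1+c)V(t)\qquad\text{for }t\le0.
\end{equation}
\end{lemma}

By \eqref{decayV}, the functions $V(t)-t_+$ and $V(t)-tV'(t)$ are bounded.

\subsection{The width of the layer}

If $y$ is a nonconstant affine function and $\ell=\eps|\nabla y|^{1/2}$, then the pair $\ell V(\pm y/\ell)$ solves the equations in \eqref{s} with $f=0$. For a general $y$ we take $\ell=\eps b(x)$. As we shall see, the leading terms of the equations cancel if $|\nabla y-(y/b)\nabla b|^2=b^4$. It will be enough to solve this relation approximately.

For a function $v$ with $\nabla v\neq0$ set
\[
a=|\nabla v|^{1/2},\qquad k=-\frac{\nabla v\cdot\nabla a}{3a^4},\qquad \fb[v]=a+kv.
\]
Thus $\fb[v]$ is a smooth function of $(v,\nabla v,D^2v)$, and $\fb[-v]=\fb[v]$. Interior Schauder estimates give $w\in C^4(\Omega)$. We fix an open set $\cU$, with $\Gamma\subset\cU\Subset\Omega$, such that $\nabla w\ne0$ and $\fb[w]>0$ on $\overline\cU$. We shall work in the closed convex sets
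\[
\begin{aligned}
\cY&=\{y\in C^{1,1/2}(\overline\Omega):\ y=0\text{ on }\partial\Omega,\ \|y-w\|_{C^{1,1/2}}\le\eps^{9/10}\},\\
\cZ&=\{z\in\cY:\ \|z-w\|_{C^{1,1/2}}\le\tfrac12\eps^{9/10}\}.
\end{aligned}
\]

\begin{lemma}\label{lem:b}
There is a continuous map $y\mapsto b$ from $\cY$ to $C^2(\overline\cU)$ such that
\begin{equation}\label{bclose}
\|b-\fb[w]\|_{C^2(\overline\cU)}\le C\eps^{3/10},
\end{equation}
\begin{equation}\label{eikonal}
\Big|\nabla y-\frac yb\nabla b\Big|^2=b^4+O(\eps+y^2)\qquad\text{in }\cU.
\end{equation}
In particular $b\ge c$ and $\|b\|_{C^2(\overline\cU)}\le C$.
\end{lemma}

\begin{proof}
Let $\rho$ be a standard mollifier at scale $\delta=\eps^{1/5}$, and let $v=w+\rho*(y-w)$. On $\overline\cU$,
\[
\|v-y\|_{C^1}\le C\eps^{9/10}\delta^{1/2}=C\eps,\qquad
\|v-w\|_{C^4}\le C\eps^{9/10}\delta^{-3}=C\eps^{3/10}.
\]
Put $b=\fb[v]$. It depends continuously on $y$, and the second bound gives \eqref{bclose}. With $a$ and $k$ as above,
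\[
\nabla v\cdot\nabla b=\nabla v\cdot\nabla a+ka^4+O(|v|)=-2ka^4+O(|v|),
\]
and therefore
\[
\Big|\nabla v-\frac vb\nabla b\Big|^2=a^4+4a^3kv+O(v^2)=b^4+O(v^2).
\]
Replacing $v$ by $y$ here costs $O(\eps)$.
\end{proof}

\section{The approximate solution}\label{sec:approx}

\subsection{The ansatz}

Fix $\chi\in C_c^\infty(\cU)$ with $0\le\chi\le1$ and $\chi=1$ near $\Gamma$, and let $\cU_0$ be the interior of $\{\chi=1\}$. Let $\psi$ solve
\[
-\Delta\psi=1\quad\text{in }\Omega,\qquad\psi=0\quad\text{on }\partial\Omega.
\]
By Hopf's lemma, $\psi$ is comparable to $\operatorname{dist}(\cdot,\partial\Omega)$. Since $f(0,x)=0$ and $w$ has no zeros in $\Omega\setminus\cU_0$, the same lemma gives $|w|\ge c\psi$ there. Every $y\in\cY$ satisfies $|y-w|\le C\eps^{9/10}\psi$. Hence
\begin{equation}\label{hopf}
\chi+|y|\le C\psi\quad\text{in }\Omega,\qquad |y|\ge c\psi\quad\text{in }\Omega\setminus\cU_0,\qquad\psi\ge c\quad\text{in }\cU.
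\end{equation}

Given $y\in\cY$, take $b$ from Lemma \ref{lem:b} and put $\ell=\eps b$ and $t=y/\ell$ in $\cU$. In $\Omega$ we define
\begin{equation}\label{ansatz}
\begin{aligned}
F[y]&=\chi\,\ell V(t)+(1-\chi)\,y_+,\\
G[y]&=\chi\,\ell V(-t)+(1-\chi)(-y)_+,\\
\theta[y]&=\chi\,V'(t)+(1-\chi)\one_{\{y>0\}}.
\end{aligned}
\end{equation}
The functions $F$ and $G$ are nonnegative and Lipschitz, and vanish on $\partial\Omega$. They depend continuously on $y\in\cY$ in the uniform norm.

Our hypotheses are invariant under $w\mapsto-w$. Replacing $(w,y)$ by $(-w,-y)$ leaves $b$ unchanged and exchanges $F$ and $G$. We choose all constants so that they serve for both $w$ and $-w$. It is then enough to prove each estimate for the first component.

\begin{lemma}\label{lem:F}
For $y\in\cY$ the following hold in $\Omega$.
\begin{itemize}
\item[(i)] $|F-y_+|+|G-(-y)_+|\le C\eps\chi$.
\item[(ii)] $0\le\theta\le1$ and $|\theta-\one_{\{y>0\}}|\,|y|\le C\eps$. Moreover $\theta\ge V'(0)$ where $y>0$.
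\item[(iii)] If $y\in C^2(\Omega)$, then $F,G\in C^2(\Omega)$ and, for a constant $C_0$,
\[
|\Delta F-\theta\Delta y-\beta FG^2|\le C_0\,\eps\,(1+\beta FG^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $y=\ell t$ in $\cU$, parts (i) and (ii) follow from Lemma \ref{lem:V} and the convexity of $V$. By \eqref{hopf}, $y$ has no zeros in $\Omega\setminus\cU_0$, which gives the regularity in (iii).

Let $\Phi=\ell V(t)$. From $\ell\nabla t=\nabla y-t\nabla\ell$ we obtain
\begin{align}
\nabla\Phi&=V'\nabla y+(V-tV')\nabla\ell,\label{grad}\\
\Delta\Phi&=V'\Delta y+(V-tV')\Delta\ell+\ell^{-1}V''\,\Big|\nabla y-\frac yb\nabla b\Big|^2,\label{lap}
\end{align}
where $V$ and its derivatives are evaluated at $t$. The middle term in \eqref{lap} is $O(\eps)$.

In $\cU_0$ we have $F=\Phi$ and $\theta=V'$. By \eqref{ode} and $\beta\ell^4=b^4$,
\begin{equation}\label{coupling}
\beta FG^2=\ell^{-1}b^4\,V''(t)\qquad\text{in }\cU_0.
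\end{equation}
So, by \eqref{eikonal}, the last term in \eqref{lap} equals $(1+O(\eps))\beta FG^2+O(\ell t^2V'')$. Since $t^2V''$ is bounded, (iii) holds in $\cU_0$.

In $\cU\setminus\cU_0$ we have $|t|\ge c/\eps$ by \eqref{hopf}. By \eqref{decayV}, both $\beta FG^2$ and the last term in \eqref{lap} are then $O(\eps)$. Also $|\Phi-y_+|+|\nabla(\Phi-y_+)|\le C\eps$, by \eqref{grad}. Applying $\Delta$ to $F=y_+ +\chi(\Phi-y_+)$ gives $\Delta F=\theta\Delta y+O(\eps)$, as required. Outside $\cU$ the left side of (iii) vanishes.
\end{proof}

\subsection{The barriers}

Fix $A=C_0+2$, and let $M\ge1$ be a large parameter. For $z\in\cZ$ write $z_1=z$, $z_2=-z$ and $y^\pm=z\pm M\eps\psi$. Note that $y^\pm\in\cY$. The barriers attached to $z$ are
\begin{equation}\label{barriers}
U_1^\pm=(1\mp A\eps)\,F[y^\pm]\pm\eps^3\psi,\qquad
U_2^\pm=(1\mp A\eps)\,G[y^\mp]\pm\eps^3\psi.
\end{equation}
Each of the three perturbations absorbs the error in one region. The factor $1\mp A\eps$ acts inside the layer. The shift $\pm M\eps\psi$ acts where the component is large, and the term $\pm\eps^3\psi$ acts where it is small.

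The barriers vanish on $\partial\Omega$, and replacing $(w,z)$ by $(-w,-z)$ exchanges $U_1^\pm$ and $U_2^\pm$. By Lemma \ref{lem:F}(i),
\begin{equation}\label{size}
|U_i^\pm-(z_i\pm M\eps\psi)_+|\le C\eps.
\end{equation}

\begin{lemma}\label{lem:order}
If $M$ is large, then $(U_i^-)_+\le U_i^+$ in $\Omega$ for every $z\in\cZ$.
\end{lemma}

\begin{proof}
Take $i=1$. Since $U_1^+\ge0$, we need only consider a point where $U_1^->0$. If $y^-\ge0$ there, Lemma \ref{lem:F}(i) and \eqref{hopf} give, for large $M$,
\[
U_1^+-U_1^-\ge(1-A\eps)y^+-(1+A\eps)y^--C\eps\chi=2\eps(M\psi-Az)-C\eps\chi\ge0.
\]

Suppose that $y^-<0$, and let $b^\pm,t^\pm$ correspond to $y^\pm$. From $U_1^->0$ we get $\chi>0$ and $V(t^-)\ge c\eps^2$. Hence $-C|\log\eps|\le t^-<0$ by \eqref{decayV}, and the point lies in $\cU_0$ by \eqref{hopf}. By \eqref{bclose} we have $b^-/b^+=1+O(\eps^{3/10})$, so for large $M$
\[
t^+-t^-=\frac{2M\psi}{b^+}+t^-\Big(\frac{b^-}{b^+}-1\Big)\ge cM-C\eps^{3/10}|\log\eps|\ge1.
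\]
Now \eqref{growV} gives $V(t^+)\ge(1+c)V(t^-)$. Therefore $(1-A\eps)b^+V(t^+)\ge(1+A\eps)b^-V(t^-)$, and $U_1^+\ge U_1^-$.
\end{proof}

\subsection{The differential inequalities}

Fix $\Lambda>0$ such that $|f(s,x)|\le\Lambda|s|$ for $|s|\le\|w\|_\infty+1$. By \eqref{size}, the barriers take their values in this range.

\begin{proposition}\label{prop:barrier}
If $M$ is large, the following holds for all small $\eps$. Suppose that $z\in\cZ\cap C^2(\Omega)$ satisfies
\[
-\Delta z=g_1-g_2,\qquad |g_1|\le\Lambda U_1^+,\qquad|g_2|\le\Lambda U_2^+.
\]
Then, in $\Omega$,
\begin{equation}\label{ineq}
-\Delta U_i^+ +\beta U_i^+(U_j^-)_+^2\ \ge\ g_i\ \ge\ -\Delta U_i^-+\beta U_i^-(U_j^+)^2.
\end{equation}
\end{proposition}

\begin{proof}
Take $i=1$ and a sign $\sigma=\pm1$. Let $y=y^\sigma$, and let $F,G,\theta$ correspond to $y$. Then
\[
U_1^\sigma=(1-\sigma A\eps)F+\sigma\eps^3\psi,\qquad
Q:=(U_2^{-\sigma})_+=\big((1+\sigma A\eps)G-\sigma\eps^3\psi\big)_+.
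\]
We have to prove that $E:=\sigma(-\Delta U_1^\sigma+\beta U_1^\sigma Q^2-g_1)$ is nonnegative. Since $-\Delta\psi=1$,
\begin{equation}\label{E}
E=(1-\sigma A\eps)\,\sigma(-\Delta F+\beta FQ^2)+\eps^3+\eps^{-1}\psi Q^2-\sigma g_1.
\end{equation}

For $p,m\ge0$, Young's inequality gives
\[
(p-m)_+^2\ge(1-\eps)p^2-m^2/\eps,\qquad (p+m)^2\le(1+\eps)p^2+2m^2/\eps.
\]
We apply this with $p=(1+\sigma A\eps)G$ and $m=\eps^3\psi$. As $A\ge2$, for either sign we find
\[
\sigma(Q^2-G^2)\ge A\eps G^2-2\eps^5\psi^2.
\]
Combine this with Lemma \ref{lem:F}(iii) and the equation $-\Delta y=g_1-g_2+\sigma M\eps$. Since $A-C_0=2$ and $F\le C$,
\[
\sigma(-\Delta F+\beta FQ^2)\ge\sigma\theta(g_1-g_2)+M\theta\eps+2\eps\beta FG^2-C\eps.
\]
Inserting this in \eqref{E} and using $|g_1|+|g_2|\le C$, we arrive at
\begin{equation}\label{key}
E\ge\eps\beta FG^2+\tfrac12M\theta\eps+\eps^{-1}\psi Q^2-(1-\theta)|g_1|-\theta|g_2|-C\eps.
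\end{equation}
We show that at each point one of the first three terms controls the rest, except in a strip along $\partial\Omega$ where we use \eqref{E} directly. Let $T\ge2M$ be a parameter, to be fixed after $M$.

\smallskip
\emph{Outside the layer: $|z|\ge T\eps\psi$.} Here $y^+$ and $y^-$ have the sign of $z$, and $\frac12|z|\le|y^\pm|\le\frac32|z|$. By \eqref{size}, $U_1^+\le2z_+ +C\eps$ and $U_2^+\le2(-z)_+ +C\eps$. Lemma \ref{lem:F}(ii) then gives
\[
(1-\theta)|g_1|+\theta|g_2|\le2\Lambda\,|\theta-\one_{\{y>0\}}|\,|z|+C\eps\le C\eps.
\]
Thus, with $C_1$ independent of $M$ and $T$,
\[
E\ge\tfrac12M\theta\eps+\eps^{-1}\psi Q^2-C_1\eps.
\]

If $z>0$, then $\theta\ge V'(0)$. We fix $M\ge2C_1/V'(0)$ and obtain $E\ge0$.

If $z<0$, then Lemma \ref{lem:F}(i) and \eqref{hopf} give
\[
Q\ge\tfrac12G-\eps^3\psi\ge(T/4-C)\,\eps\psi.
\]
Fix $\kappa\in(0,1/\Lambda]$ such that $\chi=0$ on $\{\psi<\kappa\}$, and then fix $T$ with $T/4-C\ge(C_1/\kappa^3)^{1/2}$. This yields $E\ge0$ where $\psi\ge\kappa$. Near a point where $\psi<\kappa$ we have $F[y^\pm]\equiv0$. There $|g_1|\le\Lambda\eps^3\psi\le\eps^3$, and \eqref{E} gives $E\ge0$.

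\smallskip
\emph{Inside the layer: $|z|<T\eps\psi$.} By \eqref{hopf} the point lies in $\cU_0$, and $|t|\le CT$. By \eqref{coupling}, the term $\eps\beta FG^2=b^3V''(t)$ is bounded below by a positive constant independent of $\eps$. By \eqref{size}, $|g_1|+|g_2|\le CT\eps$. Hence \eqref{key} gives $E>0$ for small $\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $M$ so that Lemma \ref{lem:order} and Proposition \ref{prop:barrier} hold. From now on constants may depend on $M$.

\subsection{The truncated problem}

Given $(u_1,u_2,z)\in X:=C(\overline\Omega)^2\times\cZ$, form the barriers attached to $z$ and put
\[
\tilde u_i=\min\big\{U_i^+,\max\{u_i,(U_i^-)_+\}\big\},\qquad g_i=f(\tilde u_i,x).
\]
By Lemma \ref{lem:order} and \eqref{size},
\begin{equation}\label{trunc}
(U_i^-)_+\le\tilde u_i\le U_i^+,\qquad |g_i|\le\Lambda U_i^+,\qquad|\tilde u_i-(z_i)_+|\le C\eps.
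\end{equation}
Fix $p>2n$, so that $W^{2,p}(\Omega)$ embeds compactly in $C^{1,1/2}(\overline\Omega)$. By non-degeneracy and the Fredholm alternative, $L$ is an isomorphism from $W^{2,p}\cap W^{1,p}_0$ onto $L^p$. Define $\mathcal T(u_1,u_2,z)=(u_1^*,u_2^*,z^*)$ by solving, with zero boundary values,
\begin{equation}\label{map}
\begin{aligned}
-\Delta u_i^*+u_i^*&=\tilde u_i+g_i-\beta\tilde u_i\tilde u_j^2,\\
L(z^*-w)&=g_1-g_2-f(w,x)-f_u(w,x)(z-w).
\end{aligned}
\end{equation}
Since $f$ is odd, $f(z_+,x)-f((-z)_+,x)=f(z,x)$. So \eqref{trunc} gives $g_1-g_2=f(z,x)+O(\eps)$. The right side of the last equation in \eqref{map} is therefore $O(\eps+|z-w|^2)=O(\eps)$, and
\begin{equation}\label{zclose}
\|z^*-w\|_{C^{1,1/2}(\overline\Omega)}\le C\eps\le\tfrac12\eps^{9/10}.
\end{equation}
Thus $\mathcal T$ maps the closed convex set $X$ into itself. For fixed $\eps$, the right sides of \eqref{map} are bounded and continuous as maps from $X$ to $C(\overline\Omega)$. Hence $\mathcal T$ is continuous and has precompact image. By Schauder's theorem it has a fixed point $(u_1,u_2,z)$.

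At this fixed point the right sides of \eqref{map} are Lipschitz, so $u_1,u_2,z\in C^2(\overline\Omega)$. Using \eqref{p}, we can write the equations as
\begin{equation}\label{fixed}
-\Delta u_i=(\tilde u_i-u_i)+g_i-\beta\tilde u_i\tilde u_j^2,\qquad -\Delta z=g_1-g_2.
\end{equation}
In particular Proposition \ref{prop:barrier} applies.

\subsection{Removal of the truncation}

We claim that $(U_i^-)_+\le u_i\le U_i^+$. All three functions vanish on $\partial\Omega$.

Suppose that $u_i-U_i^+$ has a positive maximum. At the maximum point $\tilde u_i=U_i^+<u_i$, so \eqref{fixed}, \eqref{trunc} and \eqref{ineq} give
\[
-\Delta u_i<g_i-\beta U_i^+(U_j^-)_+^2\le-\Delta U_i^+.
\]
This is impossible at an interior maximum.

Suppose next that $(U_i^-)_+-u_i$ has a positive maximum at $x_0$. There $\tilde u_i=(U_i^-)_+>u_i$. If $U_i^-(x_0)>0$, then $U_i^--u_i$ has a maximum at $x_0$, while at that point
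\[
-\Delta u_i>g_i-\beta U_i^-(U_j^+)^2\ge-\Delta U_i^-.
\]
If $U_i^-(x_0)\le0$, then $u_i$ has a negative minimum at $x_0$. But $\tilde u_i=g_i=0$ there, so $-\Delta u_i=-u_i>0$. Both cases are impossible, and the claim follows.

Hence $\tilde u_i=u_i$, and $(u_1,u_2)$ is a nonnegative solution of \eqref{s}. By \eqref{trunc} and \eqref{zclose},
\begin{equation}\label{sup}
\|u_i-w_i\|_{L^\infty(\Omega)}\le C_2\,\eps
\end{equation}
for some constant $C_2$. In particular $u_i\not\equiv0$, so $u_i>0$ in $\Omega$ by the strong maximum principle.

\subsection{Conclusion of the proof}

The remaining estimates follow from \eqref{sup} by standard arguments. We first show, as is usual for competitive systems (cf.\ \cite{ctv}), that
\begin{equation}\label{small}
u_j\le C\eps\,e^{-cw^2/\eps^2}\qquad\text{in }\Omega_i\cup\Gamma.
\end{equation}
Let $x_0\in\Omega_i\cup\Gamma$ and $d=|w(x_0)|$. If $d\le4C_2\eps$, the bound follows from \eqref{sup}. Otherwise, there is a ball $B=B(x_0,cd)\subset\Omega_i$ on which $w_i\ge d/2$, because $w$ is Lipschitz and vanishes on $\partial\Omega_i$. In $B$ we have $u_i\ge d/4$, $u_j\le C_2\eps$ and
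\[
\Delta u_j\ge(\beta d^2/16-\Lambda)\,u_j\ge\nu^2u_j,\qquad\nu=d/(5\eps^2).
\]
The function $h(x)=\sum_{m=1}^n\cosh\big(\nu(x-x_0)_m\big)$ solves $\Delta h=\nu^2h$. It satisfies $h(x_0)=n$, and $h\ge\frac12e^{c\nu d}$ on $\partial B$. Comparing $u_j$ with $C_2\eps\,h/\min_{\partial B}h$ gives \eqref{small}.

\smallskip
\emph{Proof of \eqref{est1}.} By \eqref{sup} and \eqref{small},
\begin{equation}\label{inter}
\beta u_iu_j^2\le C\eps^{-3}(|w|+\eps)^2e^{-cw^2/\eps^2}\le C\eps^{-1}\qquad\text{in }\Omega,
\end{equation}
so $|\Delta u_i|\le C/\eps$. We use the inequality \cite[Lemma A.2]{bbh}
\begin{equation}\label{bbh}
\|\nabla v\|_\infty^2\le C\|v\|_\infty\|\Delta v\|_\infty\qquad\text{for }v\in C^2(\overline\Omega),\ v=0\text{ on }\partial\Omega.
\end{equation}
The regularizations $W_1,W_2=\frac12\big(\sqrt{w^2+\eps^2}-\eps\pm w\big)$ of $w_1,w_2$ vanish on $\partial\Omega$. They satisfy
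\[
|W_i-w_i|\le\eps,\qquad|\nabla W_i|\le C,\qquad|\Delta W_i|\le C/\eps.
\]
Taking $v=u_i-W_i$ in \eqref{bbh} gives $|\nabla u_i|\le C$. Thus $u_i-w_i$ is uniformly Lipschitz, and interpolation with \eqref{sup} yields $\|u_i-w_i\|_{C^\alpha(\overline\Omega)}\le C\eps^{1-\alpha}$.

\smallskip
\emph{Proof of \eqref{est2}.} Here constants may also depend on $K$ and $\alpha$. Choose an open set $D$ with $K\subset D\Subset\Omega\setminus\Gamma$. In $D$ we have $-\Delta w_i=f(w_i,x)$, so $v=u_i-w_i$ solves
\[
-\Delta v-q\,v=-\beta u_iu_j^2,\qquad q=\int_0^1f_u(w_i+sv,x)\,ds.
\]
The functions $q$ and $u_iu_j^2$ are uniformly bounded and uniformly Lipschitz. By \eqref{inter}, $u_iu_j^2\le Ce^{-c/\eps^2}$ in $D$. Interpolation then gives $\|\beta u_iu_j^2\|_{C^\alpha(D)}\le C\eps$. The interior Schauder estimate and \eqref{sup} yield $\|v\|_{C^{2,\alpha}(K)}\le C\eps$. This completes the proof of the theorem. \qed

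\section{Proof of Lemma \ref{lem:V}}\label{sec:ode}

For $s>0$ consider, on $t\ge0$, the initial value problem
\[
p''=pq^2,\qquad q''=qp^2,\qquad p(0)=q(0)=1,\qquad p'(0)=-q'(0)=s.
\]
As long as $q>0>q'$, we have $p'>0$ and $1\le p\le\cosh t+s\sinh t$, so the solution does not blow up. Let $S_0$ be the set of $s$ for which $q$ vanishes first, and $S_1$ the set for which $q'$ vanishes first. The two functions cannot vanish together, since $q$ is a nonzero solution of a linear equation. In either case the zero is simple, so $S_0$ and $S_1$ are open and disjoint.

Small $s$ belong to $S_1$, because $q''(0)=1$. Large $s$ belong to $S_0$, because $q''\le p^2\le C$ on $[0,2/s]$ for as long as $q>0>q'$. By connectedness some $s>0$ lies in neither set. For this $s$ put $V(t)=p(t)$ and $V(-t)=q(t)$ for $t\ge0$. Then $V$ is positive, increasing and convex, and solves $V''(t)=V(t)V(-t)^2$ on $\R$.

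Since $q$ is bounded and $q''\ge q$, the maximum principle gives $q\le e^{-t}$. By convexity $p\le1+tp'$, so $p''\le(1+tp')e^{-2t}$. By Gronwall's lemma, $p'$ increases to a finite limit $m>0$. Hence $p''$ and $q''$ are $O(e^{-t/2})$. Integrating from $t$ to $\infty$ shows that the same is true of $m-p'$ and $q'$. Replacing $V(t)$ by $m^{-1/2}V(m^{-1/2}t)$ preserves the equation and makes the limiting slope equal to $1$. This proves \eqref{ode} and \eqref{decayV}.

Finally, for $t\le0$ we have $V''\ge V(t)V(-1)^2$ on $[t,t+1]$. Taylor's formula gives $V(t+1)\ge\big(1+\frac12V(-1)^2\big)V(t)$, which is \eqref{growV}. \qed

\begin{thebibliography}{99}

\bibitem{as} A. Aftalion, C. Sourdis, \emph{Interface layer of a two-component Bose--Einstein condensate}, Commun. Contemp. Math. 19 (2017), 1650052.

\bibitem{blwz} H. Berestycki, T.-C. Lin, J. Wei, C. Zhao, \emph{On phase-separation models: asymptotics and qualitative properties}, Arch. Ration. Mech. Anal. 208 (2013), 163--200.

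\bibitem{bbh} F. Bethuel, H. Brezis, F. H\'elein, \emph{Asymptotics for the minimization of a Ginzburg--Landau functional}, Calc. Var. Partial Differential Equations 1 (1993), 123--148.

\bibitem{cs} J.-B. Casteras, C. Sourdis, \emph{Construction of a solution for the two-component radial Gross--Pitaevskii system with a large coupling parameter}, J. Funct. Anal. 279 (2020), 108674.

\bibitem{chen} X. Chen, \emph{Generation and propagation of interfaces for reaction-diffusion equations}, J. Differential Equations 96 (1992), 116--141.

\bibitem{ctv} M. Conti, S. Terracini, G. Verzini, \emph{Asymptotic estimates for the spatial segregation of competitive systems}, Adv. Math. 195 (2005), 524--560.

\bibitem{dancer} E. N. Dancer, \emph{On the converse problem for the Gross--Pitaevskii equations with a large parameter}, Discrete Contin. Dyn. Syst. 34 (2014), 2481--2493.

\bibitem{dd} E. N. Dancer, Y. Du, \emph{Competing species equations with diffusion, large interactions, and jumping nonlinearities}, J. Differential Equations 114 (1994), 434--475.

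\bibitem{dwz} E. N. Dancer, K. Wang, Z. Zhang, \emph{The limit equation for the Gross--Pitaevskii equations and S. Terracini's conjecture}, J. Funct. Anal. 262 (2012), 1087--1131.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{kpv} M. Kowalczyk, A. Pistoia, G. Vaira, \emph{Phase separating solutions for two component systems in general planar domains}, arXiv:2201.07860 (2022).

\bibitem{lt} Z. Li, S. Terracini, \emph{Multiple positive solutions near segregated profiles in Lotka--Volterra competition systems with asymmetric interactions}, arXiv:2611.33975 (2026).

\bibitem{nttv} B. Noris, H. Tavares, S. Terracini, G. Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. 63 (2010), 267--302.

\bibitem{pao} C. V. Pao, \emph{Nonlinear Parabolic and Elliptic Equations}, Plenum Press, 1992.

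\bibitem{sourdis} C. Sourdis, \emph{Quantitative linear nondegeneracy of approximate solutions to strongly competitive Gross--Pitaevskii systems in general domains in $N\ge1$ dimensions}, arXiv:2405.16667 (2024).

\bibitem{tv} S. Terracini, G. Verzini, \emph{Multipulse phases in $k$-mixtures of Bose--Einstein condensates}, Arch. Ration. Mech. Anal. 194 (2009), 717--741.

\bibitem{ww} J. Wei, T. Weth, \emph{Radial solutions and phase separation in a system of two coupled Schr\"odinger equations}, Arch. Ration. Mech. Anal. 190 (2008), 83--106.

\end{thebibliography}

\end{document}
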